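\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cb}{\bar c}
\newcommand{\cA}{\mathcal A}
\newcommand{\cW}{\mathcal W}
\newcommand{\cU}{\mathcal U}
\newcommand{\tF}{\tilde F}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}

\begin{document}
\title{Causality and Self-Resonance After Inflation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Which expansion histories can an oscillating inflaton sustain without resonantly producing its own quanta? I address this question in the Effective Field Theory of reheating, for a general Lagrangian $P(X,\phi)$ in the decoupling limit. Subluminality at the turning points of the oscillation implies a lower bound on the total width of the Goldstone's resonance bands. For self-similar oscillations with equation of state $w>0$ the bound is $(1-\sqrt w)(3\sqrt w-1)/(2\sqrt w)$, and the quartic potential comes within $4\%$ of it. Resonance is then unavoidable for $1/9\le w<1$, whatever the potential and kinetic term. The threshold is exact: for every $0<w<1/9$ I construct a causal Lagrangian with no resonance at any amplitude or wavenumber. Without self-similarity, I bound the number of e-folds for which a stage with $1/9<w<1$ can avoid resonance.
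\end{abstract}

\section*{INTRODUCTION}
The expansion history between inflation and nucleosynthesis affects the abundance of dark matter and the interpretation of Cosmic Microwave Background (CMB) data. A coherently oscillating field can produce a wide range of such histories \cite{Turner}, but only while it remains coherent. Watson \cite{Watson}, reporting on work with \"Ozsoy, \c{S}eng\"or and Sinha \cite{OSSW}, proposed to describe this epoch by the Effective Field Theory (EFT) of the Goldstone boson of time translations. He pointed to sub-horizon stability as an application, and suggested that operators which change the sound speed might yield new consistent models. The framework was developed further in \cite{OGNSW}. It has left open whether the Goldstone can be stable on a given expansion history.

The known general criterion concerns long wavelengths, which grow when the averaged pressure decreases with density \cite{JK,Hertzberg}. It gives no information about shorter wavelengths when the pressure increases with density. In that regime Lozanov and Amin \cite{LA} used Floquet charts and lattice simulations to show that a canonical field with $V\propto|\phi|^{2n}$, $n>1$, fragments through narrow bands. Non-canonical kinetic terms change both the equation of state \cite{UST} and the resonance \cite{KUV,Child}, and they have been studied model by model. Here I derive a bound that holds for all potentials and all regular kinetic functions $P(X,\phi)$, and construct models showing that the resulting threshold, $w=1/9$, cannot be lowered. To my knowledge both the bound and the models are new.

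\section*{POST-INFLATIONARY HISTORY AND SELF-RESONANCE}
I first define the quantities involved, then state the results and their implications. The derivations follow in the next section.

\subsection*{The Oscillating Clock}
The action of \cite{Watson}, like that of the EFT of Inflation \cite{Cheung}, contains a tower of operators $M_n^4(t)(\delta g^{00})^n/n!$. Unitary gauge fails whenever $\dot\phi=0$, so we must say how the theory continues through these instants. I take the tower to come from a covariant Lagrangian $P(X,\phi)$, with $X=-\frac12(\partial\phi)^2$, that is regular there. Then
\be
p=P,\quad \rho=2XP_X-P,\quad -m_p^2\dot H=XP_X,\quad M_2^4=X^2P_{XX},\quad c_s^2=P_X/\rho_X ,
\ee
where subscripts on $P$ and $\rho$ denote derivatives.

We work in the decoupling limit, $m_p\to\infty$ at fixed $P$ and fixed physical wavenumber $k$. Over a range of $\rho$ the homogeneous solutions are assumed to be periodic, with period $T(\rho)$ and two turning points at which $\ddot\phi\neq0$. Along them we require $P_X>0$ and $\rho_X>0$, including at $X=0$, so that there are no ghosts or gradient instabilities. The function $P$ is taken to be $C^4$, and smooth near the turning points.\footnote{Away from the turning points we only need the homogeneous flow to be differentiable and the function $u$ in \eqref{hill} to be continuous. Canonical potentials $|\phi|^{2n}$ with $n\ge1$ are therefore included.} I call the theory \emph{causal} if $c_s\le1$ on these solutions, which is the condition $M_2^4\geq0$ familiar from \cite{Adams}. Reheat fields with vanishing background and quadratic couplings do not enter the linearized inflaton equation, so nothing below depends on them.

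Let $\Pi=P_X\dot\phi$. The action of an orbit, $J=\oint\Pi\,d\phi=\oint(\rho+p)\,dt$, obeys $dJ/d\rho=T$. Writing $\bar p$ for the time-averaged pressure, we have
\be\label{avg}
h\equiv\rho+\bar p=\frac JT,\qquad w\equiv\frac{\bar p}{\rho},\qquad
\cb^{\,2}\equiv\frac{d\bar p}{d\rho}=-\frac hT\frac{dT}{d\rho}.
\ee
The expansion moves the field slowly through this family of orbits. The averaged continuity equation, $d\rho/dN=-3h$, relates $\rho$ to the number of e-folds $N$ and gives
\be\label{drift}
\frac{d\ln T}{dN}=3\cb^{\,2},\qquad \frac{d\ln h}{dN}=-3(1+\cb^{\,2}).
\ee

Near a turning point $\rho+p\simeq F^2(t-t_0)^2$, where $F>0$ is the restoring force. Let $F$ refer to the turning point with the smaller force and $\tF\geq F$ to the other. If the two are equal, either may be chosen. We define
\be
\beta=\lim_{t\to t_0}\frac{M_2^4}{(m_p^2\dot H)^2}=\frac{P_{XX}}{P_X^2}\bigg|_{t_0},\qquad
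\cA=\frac{F^2T^2}{h},\qquad \kappa^2=\frac{\cb F^2}{h}.
\ee
Causality requires $\beta\ge0$. The pure number $\cA$ measures how abruptly the field turns around, and equals $8\pi^2$ for a harmonic oscillation. I call a stage \emph{self-similar} if $w$ and $\cA$ are constant, as they are for any Lagrangian with a scaling symmetry. Constant $w$ implies $\cb^{\,2}=w$.

Finally, let $\cU$ be the set of $k^2>0$ at which the Floquet exponent is positive. When $\cb^{\,2}>0$ we measure its size by
\be
\cW=\int_{\cU}\Big(\frac1{\kappa^2}+\frac1{k^2}\Big)\,dk^2 .
\ee
The oscillation is free of self-resonance precisely when $\cU$ is empty.

\subsection*{Bounds on the Equation of State}
\noindent\textbf{(I)} \emph{If $\cb^{\,2}<0$ there is a resonance band adjacent to $k=0$. If $\cb^{\,2}>0$, then}
\be\label{main}
\cW>\frac{(1-\cb)(3\cb-1)}{2\cb}+\frac1{6\cb}\frac{d\ln\cA}{dN}+\frac{h\beta}{\cb}.
\ee

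\noindent\textbf{(II)} \emph{If a causal theory has $\cb>0$ and no self-resonance for $N_i\le N\le N_f$, then}
\be\label{duration}
\int_{N_i}^{N_f}3(1-\cb)(3\cb-1)\,dN\le\ln\frac{\cA(N_i)}{12}.
\ee

\noindent\textbf{(III)} \emph{For every $0<w<1$ there is a scale-invariant Lagrangian with equation of state $w$, with $P_X,\rho_X>0$, and with no self-resonance at any amplitude. It can be given any finite number of continuous derivatives away from the vacuum $X=\phi=0$. For $w<1/9$ it can be chosen causal.}

\medskip
The first sentence of (I) is the criterion of \cite{JK,Hertzberg} for general $P$, and is included for completeness. For a causal self-similar stage with $w>0$, \eqref{main} gives
\be\label{ss}
\cW>\frac{(1-\sqrt w)(3\sqrt w-1)}{2\sqrt w}.
\ee
A free massive field has $w=0$ and no resonance. Combining these facts with (III), we obtain a complete answer for self-similar stages: \emph{in the range $-1<w<1$, a causal self-similar oscillation without self-resonance exists if and only if $0\le w<1/9$.}

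\subsection*{Examples and Implications for the CMB}
\emph{How strong are these bounds?} Take $V=\phi^4/4$ at unit amplitude, for which $F=1$, $h=w=1/3$ and $\kappa^2=\sqrt3$. Its only band is $3/2<k^2<\sqrt3$ \cite{GKLS}, so
\be
\cW=1-\frac{\sqrt3}{2}+\ln\frac2{\sqrt3}\simeq0.278 .
\ee
The right side of \eqref{ss} is $2-\sqrt3\simeq0.268$. No causal change of the potential and kinetic term that keeps the stage self-similar and radiation-like can reduce $\cW$ by as much as $4\%$.

If we keep $w=1/3$ but give up self-similarity, the integrand in \eqref{duration} is $4\sqrt3-6\simeq0.93$. A stage that begins with the quartic value $\cA\simeq165$ must then develop a band within three e-folds. Ten e-folds without resonance would need $\cA(N_i)>10^5$. More generally, no causal stage with constant $1/9<w<1$ can avoid resonance indefinitely.

Relative to radiation domination, a stage of constant $w$ between densities $\rho_i$ and $\rho_f$ shifts the number of inflationary e-folds at the CMB pivot scale by \cite{LL}
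\be
\Delta N_*=-\frac{1-3w}{12(1+w)}\ln\frac{\rho_i}{\rho_f}.
\ee
For causal self-similar stages with $|w|<1$ and no self-resonance, the shift is therefore always negative. Its size lies between $1/20$ and $1/12$ of the logarithm.

\section*{THE EFT OF REHEATING AT A TURNING POINT}
The strategy is to compute the Goldstone's effective mass at a turning point in two ways. The Lagrangian and causality bound it from above, while the band structure bounds it from below.

\subsection*{The Goldstone and Hill's Equation}
Linearizing about a homogeneous solution gives
\be
\frac{d}{dt}\big(\rho_X\,\delta\dot\phi\big)+\big(k^2P_X+m_{\rm eff}^2\big)\delta\phi=0,\qquad
m_{\rm eff}^2=\frac{d}{dt}\big(P_{X\phi}\dot\phi\big)-P_{\phi\phi}.
\ee
As in \cite{GM}, we set $d\tau=c_s\,dt$, $Z=(P_X\rho_X)^{1/4}$ and $\chi=Z\,\delta\phi$. With primes for $\tau$ derivatives and $\lambda=k^2$,
\be\label{hill}
\chi''+(\lambda+u)\chi=0,\qquad u=\frac{m_{\rm eff}^2}{P_X}-\frac{Z''}{Z}.
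\ee
By time translation invariance $z=Z\dot\phi$ solves \eqref{hill} at $\lambda=0$. The Goldstone is $\pi=\delta\phi/\dot\phi=\chi/z$. It has poles at the turning points, but $\chi$ and $u$ are regular there. We also have $z^2d\tau=\Pi\,d\phi$, so $J=\oint z^2d\tau$.

Put the turning point with force $F$ at $\tau=0$ and the other at $\tau=\ell$, and choose the sign of $\phi$ so that $z>0$ between them. Time reversal makes $u$ even about both points, with period $2\ell$. Near each of them a field redefinition brings the Lagrangian to the form
\be
P=-V(\phi)+X+\tfrac12\beta(\phi)X^2+O(X^3).
\ee
At $\tau=0$ we then have $\rho=V$, $c_s=1$, $F=|V_\phi|$ and $m_{\rm eff}^2=V_{\phi\phi}$. Nearby, $Z=1+\beta X+O(X^2)$ with $X\simeq F^2\tau^2/2$. Hence
\be\label{u0}
u(0)=V_{\phi\phi}-\beta F^2=F^2\Big(\frac{d\ln F}{d\rho}-\beta\Big).
\ee
Equation \eqref{drift} gives $d\ln\cA/dN=2\,d\ln F/dN+3+9\cb^{\,2}$. For $\cb^{\,2}>0$ we can therefore rewrite \eqref{u0} as
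\be\label{upper}
\frac{u(0)}{\kappa^2}=\frac{1+3\cb^{\,2}}{2\cb}-\frac1{6\cb}\frac{d\ln\cA}{dN}-\frac{h\beta}{\cb}.
\ee

Next let $C$ and $S$ solve \eqref{hill} with $C(0)=S'(0)=1$ and $C'(0)=S(0)=0$. At $\lambda=0$ both are fixed by the background. First, $S=z/F$, so $S(\ell)=0$ and $S'(\ell)=-\tF/F$. The Wronskian then gives $C(\ell)=-F/\tF$. The identity $\int_0^\ell S^2d\tau=(S'\partial_\lambda S-S\,\partial_\lambda S')|_\ell$ gives $\partial_\lambda S(\ell)=-J/(2F\tF)$.

The second solution comes from varying the energy. Let $\phi(t;\rho)$ start from rest at $t=0$. Then $Z\,\partial_\rho\phi$ is an even solution equal to $-1/F$ at the origin, so $C=-FZ\,\partial_\rho\phi$. Differentiating $\dot\phi(T/2;\rho)=0$ with respect to $\rho$, and using $\ddot\phi=-\tF$ there, gives
\[
C'(\ell)=-\frac{F\tF}{2}\frac{dT}{d\rho}=\frac{F\tF\,\cb^{\,2}J}{2h^2}.
\]
Altogether,
\be\label{zero}
\frac{C(\ell)}{S'(\ell)}\bigg|_{\lambda=0}=\frac{F^2}{\tF^2},\qquad
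\lim_{\lambda\to0}\frac{\lambda\,C'(\ell)}{S(\ell)}=-\frac{F^2\tF^2\cb^{\,2}}{h^2}.
\ee

\subsection*{Band Edges and the Causality Bound}
We need two standard facts about Hill's equation with an even continuous coefficient \cite{MW,FY}. The first concerns the band edges, which we denote by $\lambda_n^+$ ($n\geq0$) if the eigenfunction is even about $\tau=0$, and by $\lambda_n^-$ ($n\ge1$) if it is odd. For even $n$, the $\lambda_n^+$ and $\lambda_n^-$ are the zeros of $C'(\ell)$ and $S(\ell)$ respectively. For odd $n$ they are the zeros of $C(\ell)$ and $S'(\ell)$. Every edge with index $n$ lies strictly below every edge with index $n+1$. The Floquet exponent is positive exactly for $\lambda<\lambda_0^+$ and in the open gaps between $\lambda_n^+$ and $\lambda_n^-$.

The second fact is that each of these four functions is a product over its zeros, with normalizing factors independent of $u$. These factors cancel in the ratios
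\be\label{prod}
\frac{C(\ell)}{S'(\ell)}=\prod_{n\ \rm odd}\frac{\lambda_n^+-\lambda}{\lambda_n^--\lambda},\qquad
\frac{C'(\ell)}{S(\ell)}=(\lambda_0^+-\lambda)\prod_{n\geq2\ \rm even}\frac{\lambda_n^+-\lambda}{\lambda_n^--\lambda}.
\ee

Since $z$ has no zero in $(0,\ell)$, it is the lowest Dirichlet eigenfunction, and so $\lambda_2^-=0$. Write $a_n=-\lambda_n^+$ for $n=0,1,2$ and $b_1=-\lambda_1^-$. The ordering of the edges says that
\be\label{order}
a_0>\max(a_1,b_1),\qquad \min(a_1,b_1)>\max(a_2,0),
\ee
and that all edges with $n\ge3$ are positive. Let $R_{\rm e}$ and $R_{\rm o}$ be the products of $\lambda_n^+/\lambda_n^-$ over even and odd $n\ge3$. Comparing \eqref{zero} with \eqref{prod}, we find
\be\label{rel}
a_0a_2R_{\rm e}=\frac{F^2\tF^2\cb^{\,2}}{h^2},\qquad \frac{a_1}{b_1}R_{\rm o}=\frac{F^2}{\tF^2}.
\ee
Thus $a_2$ has the sign of $\cb^{\,2}$. If $\cb^{\,2}<0$, the interval $0<k^2<-a_2$ is unstable, which proves the first part of (I). For canonical fields this use of the Hill spectrum is familiar from the stability theory of Klein--Gordon wave trains \cite{JMMP}.

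From now on $\cb^{\,2}>0$. Then $a_2>0$, and $\cU$ is the union of the gaps with $n\geq3$. Set
\[
\Delta=\int_\cU d\lambda,\qquad \Lambda=\int_\cU\frac{d\lambda}{\lambda},\qquad\text{so that}\qquad \cW=\frac{\Delta}{\kappa^2}+\Lambda .
\]
We may assume that $\cW$ is finite, since otherwise \eqref{main} is trivial.

Now take $\lambda=-q^2\to-\infty$. The ratios $C(\ell)/S(\ell)$ and $C'(\ell)/S'(\ell)$ are the values at $\tau=0$ of $-\psi'/\psi$, where $\psi$ solves \eqref{hill} with a Dirichlet or a Neumann condition at $\ell$. Writing $-\psi'/\psi=q+\delta$ gives $\delta'=2q\delta+\delta^2+u$. Comparison with constant $u$ shows that $\delta=O(1/q)$ on $[0,\ell/2]$. It follows that
\[
\delta(0)=-\int_0^{\ell/2}e^{-2q\tau}(u+\delta^2)\,d\tau+O(e^{-q\ell})=-\frac{u(0)}{2q}+o(1/q).
\]
The product of the two ratios is therefore $q^2-u(0)+o(1)$. By \eqref{prod} and dominated convergence, it also equals $q^2+\lambda_0^++\sum_{n\ge1}(\lambda_n^+-\lambda_n^-)+o(1)$. This yields the classical trace formula (cf.\ \cite{Trubowitz}) in the form
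\be\label{trace}
u(0)=a_0+a_2+a_1-b_1-\sum_{n\ge3}(\lambda_n^+-\lambda_n^-)\;\geq\;a_0+a_2+a_1-b_1-\Delta .
\ee

We claim that
\be\label{claim}
a_0+a_2+a_1-b_1>2\kappa^2e^{-\Lambda/2}.
\ee
Suppose first that $a_1\le b_1$. By \eqref{order} we have $(a_0-b_1)(1-a_1/b_1)\ge0$, and so
\[
a_0+a_1-b_1\ge \frac{a_0a_1}{b_1}>a_2 .
\]
The left side of \eqref{claim} then strictly exceeds $2(a_0a_2a_1/b_1)^{1/2}$. Multiplying the two relations \eqref{rel} gives $a_0a_2a_1/b_1=\kappa^4/(R_{\rm e}R_{\rm o})\ge\kappa^4e^{-\Lambda}$, as required.

Suppose instead that $a_1>b_1$. The left side of \eqref{claim} then exceeds $2(a_0a_2)^{1/2}$. The first relation in \eqref{rel}, together with $\tF\ge F$, gives $a_0a_2\geq\kappa^4/R_{\rm e}\ge\kappa^4e^{-\Lambda}$. This establishes \eqref{claim} in both cases, with no reflection symmetry assumed in $\phi$.

Since $2e^{-\Lambda/2}\ge2-\Lambda$, equations \eqref{trace} and \eqref{claim} imply
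\be\label{lower}
\frac{u(0)}{\kappa^2}>2-\cW .
\ee
We now insert \eqref{upper} and use $2-(1+3\cb^{\,2})/(2\cb)=(1-\cb)(3\cb-1)/(2\cb)$. The result is \eqref{main}.

\subsection*{The Duration of a Stage Without Resonance}
Let $\cW=0$ and $\beta\geq0$ for $N_i\le N\le N_f$. The force $F$ is the minimum of two smooth positive functions. Hence $\ln\cA$ is Lipschitz, and almost everywhere \eqref{main} gives
\be\label{Aflow}
\frac{d\ln\cA}{dN}<-3(1-\cb)(3\cb-1).
\ee
To prove (II) it remains to show that $\cA\ge12$ for a causal orbit without resonance.

On such an orbit only the first two gaps can be open. A Hill potential with finitely many open gaps is smooth \cite{Hochstadt}, and it obeys \cite{Trubowitz}
\[
-u(\tau)=\lambda_0^++\sum_{n\geq1}\big(\lambda_n^++\lambda_n^--2\mu_n(\tau)\big).
\]
Here $\mu_n(\tau)$ is the $n$th Dirichlet eigenvalue on $[\tau,\tau+2\ell]$, which lies in the closure of the $n$th gap. By \eqref{order},
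\[
u(\tau)\ge a_0-|a_1-b_1|-a_2>0 .
\]
Thus $z$ is concave on $[0,\ell]$. It follows that $z\le F\tau$ there, and that $J\le2F^2\ell^3/3$. Causality gives $T\ge2\ell$, and therefore $\cA=F^2T^3/J\ge12$. Integrating \eqref{Aflow} now gives \eqref{duration}.

\subsection*{Reheating Models Without Resonance}
To prove (III) we build a Lagrangian whose zero mode $z$ is a Jacobi sine at every amplitude. Lam\'e equations are familiar in preheating \cite{GKLS}, and canonical potentials leading to them were characterized in \cite{Finkel}. Here the kinetic term is reconstructed as well, which allows $w$ to be prescribed.

Fix $0<w<1$ and an elliptic parameter $0<m<1$, with quarter period $K$, and set
\be
j=\frac1{1+w},\qquad \gamma=2j-1>0,\qquad \eta=\frac{j(1-j)}m .
\ee
For $0\le x\le K$ define
\be
y=\sn^2x,\qquad D=\cn x\dn x=\sqrt{(1-y)(1-my)},\qquad \xi=\int_x^K\sn^2x'\,dx',\qquad f=\frac{\eta D}{\sqrt y}.
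\ee
Regarded as a function of $\xi$, the quantity $f$ extends to an odd analytic function near $\xi=0$. It satisfies $df/d\xi=\eta(y^{-2}-m)$.

Consider the auxiliary damped oscillator
\be\label{osc}
\frac{d^2\xi}{dr^2}+\gamma\frac{d\xi}{dr}+f(\xi)=0,
\ee
released from rest at $x=0$ when $r=0$. The force is singular at that point, so we write $v=-d\xi/dr=\sqrt{\eta G(y)}$ and start the solution from the equivalent system
\be\label{G}
\frac{dG}{dy}=1-\frac{\gamma}{\sqrt\eta}\frac{\sqrt{yG}}{D},\qquad
\frac{dr}{dy}=\frac{1}{2D}\sqrt{\frac{y}{\eta G}},\qquad G(0)=r(0)=0 .
\ee
With $G=y(1+s)^2$, the first equation takes the form $y\,ds/dy=-s+O(y,s^2)$. The coefficient $-1$ is not a positive integer, so by the Briot--Bouquet theorem \cite{Hille} there is an analytic solution with $s(0)=0$. Thus $y$ and $v^2$ are analytic functions of $r$ with simple zeros at $r=0$. Afterwards $v>0$ as long as $\xi>0$, because $f>0$. We also have $v\le\sqrt\eta$, because $G\le y$.

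For $m$ close to 1 the oscillator does not overshoot. To see this, put $x=K-\tilde x$, so that
\[
f=\eta(1-m)\frac{\sn \tilde x}{\cn \tilde x\,\dn \tilde x},\qquad \xi=\int_0^{\tilde x}\frac{\cn^2x'}{\dn^2x'}\,dx' .
\]
As $m\to1$ we have $\xi/\tilde x\to1$ and $f/\tilde x\to0$, uniformly for bounded $\tilde x$. For $m$ close enough to 1 it follows that $f<\gamma^2\xi/4$ whenever $0<\xi\le2\sqrt\eta/\gamma$. A first contact with the line $v=\gamma\xi/2$ would have to occur in this range. There, however, $d(v-\gamma\xi/2)/dr=f-\gamma^2\xi/4<0$, so no contact occurs. Hence $0<v<\gamma\xi/2$ for all $r>0$, and $\xi$ decreases to zero as $r\to\infty$.

The decay rates $\epsilon<\tilde\epsilon$ at the origin are the roots of $\epsilon^2-\gamma\epsilon+\eta(1-m)=0$. As $m\to1$ they tend to $0$ and $\gamma$, so we can make $\tilde\epsilon/\epsilon$ an arbitrarily large non-integer. By Poincar\'e's theorem, an analytic node with a non-integer ratio of eigenvalues can be linearized analytically \cite{Arnold}. The linearizing map is unique once its linear part is fixed, so it is odd. Our orbit contains the slow mode, since $v/\xi<\gamma/2<\tilde\epsilon$.

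We can therefore write $\xi=\Xi(\theta)$ with $\theta=e^{-\epsilon r}$. Near zero, $\Xi$ is an odd analytic function of the pair $(\theta,\,\theta|\theta|^{\tilde\epsilon/\epsilon-1})$, with positive slope. Its odd extension to $-1<\theta<1$ has $\lfloor\tilde\epsilon/\epsilon\rfloor$ continuous derivatives.

We now define the theory by giving its momentum as a function of the field and the energy. For $\rho\geq|\phi|^{1/\epsilon}$ set $\theta=\phi\rho^{-\epsilon}$, so that $r=\ln(\rho/|\phi|^{1/\epsilon})$, and take
\be\label{model}
\Pi(\phi,\rho)=\rho^{\,j-\epsilon}\frac{d\Xi}{d\theta}=\frac{\rho^{\,j}v(r)}{\epsilon|\phi|},\qquad
X=\frac1{2\Pi_\rho^2},\qquad P=\frac{\Pi}{\Pi_\rho}-\rho .
\ee
Using $dv/dr=f-\gamma v$ and the expression for $df/d\xi$, we find
\be\label{derivs}
\frac{\rho\,\Pi_\rho}{\Pi}=1-j+\frac fv>0,\qquad \frac{\rho^2\Pi_{\rho\rho}}{\Pi}=-\frac{\eta}{y^2}<0 .
\ee
Both relations extend to $\phi=0$, where $f/v\to\tilde\epsilon$. Thus $\Pi(\phi,\rho)$ can be inverted to give a Hamiltonian $\rho(\phi,\Pi)$, which we extend evenly in $\Pi$. It is convex in $\Pi$, and \eqref{model} is its Legendre transform, with $\dot\phi=1/\Pi_\rho$. In particular,
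\be
P_X=\Pi\,\Pi_\rho>0,\qquad \rho_X=-\Pi_\rho^3/\Pi_{\rho\rho}>0 .
\ee

At a turning point $\Pi^2$ is analytic with a simple zero in $r$. The Hamiltonian is therefore analytic in $(\phi,\Pi^2)$ there, and $P$ is analytic in $(X,\phi)$ with $P_X>0$. Elsewhere $P$ has as many derivatives as we wish if $\tilde\epsilon/\epsilon$ is large enough. Every quantity in \eqref{model} scales as a power of $\rho$ at fixed $\theta$, so the theory is scale invariant. Setting $X=-\frac12(\partial\phi)^2$ makes it covariant.

Along an orbit $\Pi\,|d\phi|=\rho^{\,j}|d\xi|$. Hence $J\propto\rho^{\,j}$, and \eqref{avg} gives $h=\rho/j$, so the equation of state is $w$. Furthermore,
\[
z^2=\sqrt{-\Pi/\Pi_{\rho\rho}}=\frac{\rho\,y}{\sqrt\eta},\qquad z^2d\tau=\rho^{\,j}y\,|dx| .
\]
These relations hold on each quarter of the orbit, and they show that $z\propto\sn(\nu\tau)$ with $\nu=\rho^{1-j}/\sqrt\eta$. In terms of $x=\nu\tau$ and $\hat\lambda=k^2/\nu^2$, equation \eqref{hill} becomes
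\be
\frac{d^2\chi}{dx^2}+\big(\hat\lambda+1+m-2m\sn^2x\big)\chi=0 .
\ee
Substitution verifies the classical solutions
\be
\chi_\pm=\sqrt{\hat\lambda+m\sn^2x}\;\exp\bigg[\pm i\sqrt{\hat\lambda(\hat\lambda+1)(\hat\lambda+m)}\int\frac{dx}{\hat\lambda+m\sn^2x}\bigg].
\ee
They are bounded and independent for all $k>0$. There is thus no resonance at any amplitude.

It remains to examine causality. Let $\alpha=(1-j)/\sqrt\eta=\sqrt{mw}<1$, and note that $\gamma/\sqrt\eta=m/\alpha-\alpha$. From \eqref{derivs},
\be
\frac1{c_s}=\frac{\Pi_\rho}{\sqrt{-\Pi\,\Pi_{\rho\rho}}}=\alpha y+D\sqrt{\frac yG}.
\ee
So $c_s\le1$ is equivalent to $G\le G_0\equiv yD^2/(1-\alpha y)^2$. Expanding the polynomials gives the identity
\be\label{barrier}
(1-\alpha y)^3\bigg[\frac{dG_0}{dy}-1+\frac{\gamma}{\sqrt\eta}\frac{\sqrt{yG_0}}{D}\bigg]
=\Big[3\alpha+\frac m\alpha-2(1+m)\Big]y+(m-\alpha^2)\,y^2 .
\ee
Since $m>\alpha^2$, the right side is non-negative provided that
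\be\label{cond}
\frac{1+3w}{2\sqrt w}\ge\frac{1+m}{\sqrt m}.
\ee
Assume \eqref{cond}, and suppose that $G>G_0$ on some interval with equality at its left end. On that interval \eqref{G} and \eqref{barrier} give $dG/dy<dG_0/dy$, which is a contradiction. Since $G(0)=G_0(0)$, we conclude that $G\le G_0$ throughout.

For $w<1/9$ the left side of \eqref{cond} is larger than 2, while the right side tends to 2 as $m\to1$. All the requirements on $m$ can therefore be met together, which completes the proof of (III).

These models also show that \eqref{main} is optimal. They have $\cW=0$, $u(0)=(1+m)\nu^2$ and $\kappa^2=\sqrt m\,\nu^2$. By \eqref{upper}, the right side of \eqref{main} is then $2-(1+m)/\sqrt m$, which tends to zero as $m\to1$. The first term in \eqref{main} therefore cannot be increased for any $0<\cb<1$.

\subsection*{Concluding thoughts}
The turning points, where the Goldstone variable is singular, supply the link between the sign of $M_2^4$ and the existence of resonance. The models above realize the suggestion of \cite{Watson} that this operator allows new types of reheating, since it can remove self-resonance altogether for any $0<w<1$. For self-similar stages it can do so causally only when $w<1/9$.

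The results have definite limits. They concern linear perturbations in the decoupling limit, so they omit the gravitational growth of long wavelengths \cite{EFG}. They do not cover extrinsic curvature operators, or Lagrangians whose kinetic term degenerates at $X=0$. The examples in (III) are classical theories that need not be regular at the vacuum, and I do not claim that they have an ultraviolet completion. Without self-similarity, the borderline case $w=1/9$ is not decided by \eqref{duration}.

Finally, \eqref{main} bounds the total width of the bands. It does not bound their location or their growth rate. For a self-similar condensate that dominates the energy density, the Floquet exponents scale as $1/T$ while $HT\propto e^{-3(1-w)N/2}$ decreases. The adiabatic estimate used in \cite{LA} then suggests that any open band eventually becomes efficient. Turning that estimate into a model independent bound on the time of fragmentation is the natural next step.

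\begin{thebibliography}{99}
\bibitem{Turner} M.~S.~Turner, Phys.\ Rev.\ D \textbf{28}, 1243 (1983).
\bibitem{Watson} S.~Watson, ``Thermal History of the Universe After Inflation,'' proceedings of PPC 2015, arXiv preprint (October 2015).
\bibitem{OSSW} O.~\"Ozsoy, G.~\c{S}eng\"or, K.~Sinha and S.~Watson, arXiv:1507.06651.
\bibitem{OGNSW} O.~\"Ozsoy, J.~T.~Giblin, E.~Nesbit, G.~\c{S}eng\"or and S.~Watson, arXiv:1701.01455.
\bibitem{JK} M.~C.~Johnson and M.~Kamionkowski, Phys.\ Rev.\ D \textbf{78}, 063010 (2008), arXiv:0805.1748.
\bibitem{Hertzberg} M.~P.~Hertzberg, J.~Karouby, W.~G.~Spitzer, J.~C.~Becerra and L.~Li, arXiv:1408.1396.
\bibitem{LA} K.~D.~Lozanov and M.~A.~Amin, arXiv:1608.01213 and arXiv:1710.06851.
\bibitem{UST} S.~Unnikrishnan, V.~Sahni and A.~Toporensky, arXiv:1205.0786.
\bibitem{KUV} J.~Karouby, B.~Underwood and A.~C.~Vincent, arXiv:1105.3982.
\bibitem{Child} H.~L.~Child, J.~T.~Giblin, R.~H.~Ribeiro and D.~Seery, arXiv:1305.0561.
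\bibitem{Cheung} C.~Cheung, P.~Creminelli, A.~L.~Fitzpatrick, J.~Kaplan and L.~Senatore, JHEP \textbf{03}, 014 (2008), arXiv:0709.0293.
\bibitem{Adams} A.~Adams, N.~Arkani-Hamed, S.~Dubovsky, A.~Nicolis and R.~Rattazzi, JHEP \textbf{10}, 014 (2006), arXiv:hep-th/0602178.
\bibitem{GKLS} P.~B.~Greene, L.~Kofman, A.~D.~Linde and A.~A.~Starobinsky, Phys.\ Rev.\ D \textbf{56}, 6175 (1997), arXiv:hep-ph/9705347.
\bibitem{LL} A.~R.~Liddle and S.~M.~Leach, Phys.\ Rev.\ D \textbf{68}, 103503 (2003), arXiv:astro-ph/0305263.
\bibitem{GM} J.~Garriga and V.~F.~Mukhanov, Phys.\ Lett.\ B \textbf{458}, 219 (1999), arXiv:hep-th/9904176.
\bibitem{MW} W.~Magnus and S.~Winkler, \emph{Hill's Equation} (Interscience, 1966).
\bibitem{FY} G.~Freiling and V.~Yurko, \emph{Inverse Sturm--Liouville Problems and Their Applications} (Nova Science, 2001).
\bibitem{JMMP} C.~K.~R.~T.~Jones, R.~Marangell, P.~D.~Miller and R.~G.~Plaza, arXiv:1312.1132.
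\bibitem{Trubowitz} E.~Trubowitz, Commun.\ Pure Appl.\ Math.\ \textbf{30}, 321 (1977).
\bibitem{Hochstadt} H.~Hochstadt, Arch.\ Ration.\ Mech.\ Anal.\ \textbf{19}, 353 (1965).
\bibitem{Finkel} F.~Finkel, A.~Gonz\'alez-L\'opez, A.~L.~Maroto and M.~A.~Rodr\'iguez, arXiv:hep-ph/0006117.
\bibitem{Hille} E.~Hille, \emph{Ordinary Differential Equations in the Complex Domain} (Wiley, 1976).
\bibitem{Arnold} V.~I.~Arnold, \emph{Geometrical Methods in the Theory of Ordinary Differential Equations} (Springer, 1983).
\bibitem{EFG} R.~Easther, R.~Flauger and J.~B.~Gilmore, JCAP \textbf{04}, 027 (2011), arXiv:1003.3011.
\end{thebibliography}
\end{document}
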